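\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Divergence sets of series of translates\\ of positive functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda$ be an infinite discrete set of nonnegative reals. For a measurable $f:\R\to[0,\infty)$ let $D(f,\Lambda)$ be the set of points $x$ at which $\sum_{\lambda\in\Lambda}f(x+\lambda)$ diverges. Buczolich, Maga and V\'ertesy constructed a $\Lambda$ with gaps decreasing to zero which is universal: every open set equals some $D(f,\Lambda)$ up to a null set.

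We prove that if $\Lambda$ is universal, then every Lebesgue measurable set is exactly equal to $D(f,\Lambda)$ for some characteristic function $f$. We characterize the universal sets by a counting condition on finite sets, and show that $\{\sqrt n:n\in\N\}$ is universal. The same method determines all divergence sets of the series $\sum f(nx)$: they are the measurable sets closed under division by positive integers.

We also show that the sets $\Lambda$ which obey a zero-one law form a complete coanalytic family. Thus the zero-one law, unlike universality, has no Borel criterion.
\end{abstract}

\section{Introduction}\label{secintro}

This paper is about the possible sets of divergence of a series of translates of a nonnegative function. The subject goes back to a problem raised in 1970 by von Weizs\"acker \cite{W} and Haight \cite{H}.

\medskip
{\it If $f$ is nonnegative and measurable on $(0,\infty)$, must $\sum_{n=1}^\infty f(nx)$ either converge for almost every $x$ or diverge for almost every $x$?}
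\medskip

Buczolich and Mauldin showed that the answer is no.

\begin{theorem}[\cite{BM1}]\label{thBM}
For a suitable open set $E\subset(0,\infty)$ the series $\sum_n\chi_E(nx)$ diverges everywhere on one subinterval of $[\frac12,1)$ and converges almost everywhere on another.
\end{theorem}

Taking logarithms leads to the additive setting of Buczolich, Kahane and Mauldin \cite{BKM}. Throughout, $\Lambda\subset[0,\infty)$ is an infinite set with finitely many points in each bounded interval, and $f:\R\to[0,\infty)$ is Lebesgue measurable. We write
$$D(f,\Lambda)=\Big\{x:\sum_{\lambda\in\Lambda}f(x+\lambda)=\infty\Big\},\qquad C(f,\Lambda)=\R\setminus D(f,\Lambda).$$
The original problem corresponds to $\Lambda=\{\log n:n\in\N\}$. The class of nonnegative continuous functions with limit $0$ at $+\infty$ is denoted by $C_0^+(\R)$.

\begin{definition}
A function $f$ is a \emph{witness} for $\Lambda$ if neither $C(f,\Lambda)$ nor $D(f,\Lambda)$ is a null set. If a witness exists, then $\Lambda$ is of \emph{type 2}; if not, it is of \emph{type 1}.
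\end{definition}

\begin{definition}
We call $\Lambda$ \emph{asymptotically dense} if the gaps between its consecutive points tend to zero. If they do so monotonically, $\Lambda$ is a \emph{decreasing gap} asymptotically dense set.
\end{definition}

For $\Lambda=\{\log n\}$ it was shown in \cite{BKM} that $D(f,\Lambda)$ can be a half-line up to a null set. Divergence sets of a different shape, for other sets $\Lambda$, were found in \cite{BM2}. Question 2 of \cite{BKM} is the following.

\begin{question}\label{qopen}
For which open sets $G_1,G_2$ are there $\Lambda$ and $f$ with $G_1\subset C(f,\Lambda)$ and $G_2\subset D(f,\Lambda)$?
\end{question}

Buczolich, Maga and V\'ertesy essentially answered it with a single $\Lambda$.

\begin{theorem}[{\cite[Theorem 2.1]{BMV}}]\label{thBMV}
Some decreasing gap asymptotically dense set $\Lambda$ has the following property. For each open $G\subset\R$ there are a closed set $U$ and a function $g\in C_0^+(\R)$ such that $D(\chi_U,\Lambda)$ and $D(g,\Lambda)$ contain $G$ and differ from $G$ by null sets.
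\end{theorem}

\begin{definition}
We call $\Lambda$ \emph{universal} if every open set equals $D(f,\Lambda)$ up to a null set for some $f$.
\end{definition}

The later papers \cite{BHMV1,BHMV2} study witnesses and give further criteria for the two types. The survey \cite{B} names the characterization of type 2 sets as the main open problem of the area. As far as we know, Theorem \ref{thBMV} has remained the strongest result on prescribing divergence sets for decreasing gap sets.

In Section \ref{secuniv} we prove our main result, Theorem \ref{thmain}. It extends Theorem \ref{thBMV} from open sets to all measurable sets. It also shows that the exceptional null set can be removed when arbitrary measurable characteristic functions are allowed. Finally, it identifies all sets $\Lambda$ for which these statements hold.

In Section \ref{secex} we give explicit universal decreasing gap sets, such as $\{\sqrt n\}$. The set $\{\log n\}$ is not universal, but Theorem \ref{thHW} describes all of its divergence sets, and so completes Theorem \ref{thBM}.

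In Section \ref{secopen} we answer Question \ref{qopen}, modulo null sets, for every fixed $\Lambda$. In Section \ref{sectype} we prove that type 1 is not a Borel property of $\Lambda$. This puts a precise limit on any solution of the characterization problem.

Several of our tools are borrowed. Lemma \ref{lemchar} is the random construction of \cite[Theorem 3.1]{BHMV1}. Lemma \ref{lemnec} is a transference argument in the manner of Calder\'on \cite{C}. Lemma \ref{lemcover} uses random translates as in Stein's maximal principle \cite{S}. Random unions of short intervals and reductions to finite problems also occur in work on the Erd\H os similarity problem \cite{Ko,HL}. The pairing of small intervals with distant compact sets in Proposition \ref{propconstr} follows the plan of \cite{BMV}. The use of rational independence, and of primes in the case of $\{\log n\}$, comes from \cite{BM1} and \cite[Theorem 5]{BKM}.

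\section{Universal sets and measurable divergence sets}\label{secuniv}

We write $\mu$ for Lebesgue measure, $\N=\{1,2,\dots\}$, and $A\pm B=\{a\pm b:a\in A,\ b\in B\}$. An equality or inclusion of sets holds \emph{a.e.} if it holds modulo a null set. The additive group generated by $W\subset\R$ is $\langle W\rangle$.

For a bounded set $V$ and $\lambda\in\Lambda$ we define the finite set
$$H_\lambda(V)=(\lambda-\Lambda)\cap V .$$
Thus $x+H_\lambda(V)$ consists of those points $b\in x+V$ for which $b+\Lambda$ contains $x+\lambda$.

\begin{definition}\label{defthin}
A bounded set $V\subset\R$ is \emph{thin} (for $\Lambda$) if for all $\eps>0$ and $N>0$ there are a nonempty finite set $X\subset\R$ and numbers $\lambda_x\in\Lambda\cap[N,\infty)$, $x\in X$, such that
\begin{equation}\label{eqthin}
\#\bigcup_{x\in X}\big(x+H_{\lambda_x}(V)\big)<\eps\,\#X .
\end{equation}
\end{definition}

Clearly subsets of thin sets are thin.

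\begin{theorem}\label{thmain}
The following properties of $\Lambda$ are equivalent.
\begin{enumerate}
\item[\rm(i)] For every $r>0$ there is an $f$ with $D(f,\Lambda)=(-r,r)$ a.e.
\item[\rm(ii)] $\Lambda$ is universal.
\item[\rm(iii)] Every compact subset of $\R\setminus\{0\}$ is thin.
\item[\rm(iv)] For every measurable $A\subset\R$ there are a closed set $U$ and a function $g\in C_0^+(\R)$ such that $D(\chi_U,\Lambda)$ and $D(g,\Lambda)$ contain $A$ and equal $A$ a.e.
\item[\rm(v)] For every measurable $A\subset\R$ there is a measurable set $E$ with
$$D(\chi_E,\Lambda)=A .$$
\end{enumerate}
\end{theorem}

\begin{remark}
By Theorem \ref{thBMV}, or by Theorem \ref{thex} below, there are decreasing gap asymptotically dense sets with all these properties. Since $D(f,\Lambda)$ is always measurable, the class of sets $A$ cannot be enlarged.

The regularity of (iv) and the exactness of (v) cannot be combined for such $\Lambda$. Indeed, let $\Lambda$ be asymptotically dense and let $E$ differ from an open set $O$ by a meager set. Then $D(\chi_E,\Lambda)$ differs by a meager set from
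$$D(\chi_O,\Lambda)=\bigcap_{T\in\N}\big((O\cap(T,\infty))-\Lambda\big).$$
This set is empty if $O$ is bounded above. Otherwise it is a dense $G_\delta$, because $I+\Lambda$ contains a half-line for every open interval $I$. Hence for $A=(0,1)$ the set $E$ in (v) cannot have the Baire property. For decreasing gap sets, \cite[Theorem 3.4]{BMV} likewise rules out $D(g,\Lambda)=(0,1)$ with a continuous $g$.
\end{remark}

We prepare the proof with three lemmas and two propositions. We shall use the following fact: for every finite $H\subset\R$
\begin{equation}\label{eqfolner}
\text{there is a nonempty finite }\Phi\subset\langle H\rangle\text{ with }\#(\Phi+H)\le2\,\#\Phi .
\end{equation}
To see it, identify $\langle H\rangle$ with some $\Z^d$ and take a large cube.

\begin{lemma}\label{lemchar}
For every $f$ there is a Borel set $E$ with $D(\chi_E,\Lambda)=D(f,\Lambda)$ a.e.
\end{lemma}

\begin{proof}
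Changing $f$ on a null set changes $D(f,\Lambda)$ by a null set, so we may assume that $f$ is Borel. For each integer $n\ge0$ partition $[n,n+1)$ into finitely many intervals, each shorter than all gaps of $\Lambda\cap[0,2n+1]$. Call these intervals $J_1,J_2,\dots$. For each $x$, all but finitely many points of $x+\Lambda$ lie in pairwise different intervals $J_i$.

Let $\omega_1,\omega_2,\dots$ be independent and uniformly distributed in $[0,1]$, and put
$$E(\omega)=\bigcup_i\{y\in J_i:f(y)>\omega_i\}.$$
Fix $x$. Apart from finitely many $\lambda$, the events $x+\lambda\in E(\omega)$ are independent and have probabilities $\min(1,f(x+\lambda))$. These probabilities have an infinite sum exactly when $x\in D(f,\Lambda)$. By the two Borel--Cantelli lemmas, almost surely $x$ lies in both or in neither of $D(\chi_{E(\omega)},\Lambda)$ and $D(f,\Lambda)$. Fubini's theorem now gives a suitable $\omega$.
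\end{proof}

The next lemma derives thinness from the behaviour of a series.

\begin{lemma}\label{lemnec}
Let $L$ and $M$ be bounded measurable sets with $L\subset C(f,\Lambda)$ a.e., $M\subset D(f,\Lambda)$ and $\mu(M)>0$. If $M+V\subset L$, then $V$ is thin.
\end{lemma}

\begin{proof}
By Lemma \ref{lemchar}, after discarding a null subset of $M$ we may assume that $f=\chi_E$. Fix $\eps$ and $N$. As $T\to\infty$, the sets
$$Z_T=\{b\in L:(b+\Lambda)\cap E\cap[T,\infty)\ne\emptyset\}$$
decrease to a null set. Choose $T$ so that $Z=Z_T$ satisfies $\mu(Z)<\eps\mu(M)/4$.

Every $x\in M$ has a $\lambda\in\Lambda\cap[N,\infty)$ with $x+\lambda\in E\cap[T,\infty)$. Hence there are a finite set $\Lambda_0\subset\Lambda\cap[N,\infty)$ and a measurable $M'\subset M$ with $\mu(M')>\mu(M)/2$ such that every $x\in M'$ has such an element $\lambda_x$ in $\Lambda_0$. If $b\in x+H_{\lambda_x}(V)$, then $b\in L$ and $x+\lambda_x\in b+\Lambda$. Therefore
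\begin{equation}\label{eqinZ}
x+H_{\lambda_x}(V)\subset Z\qquad(x\in M').
\end{equation}

Put $H=\bigcup_{\lambda\in\Lambda_0}H_\lambda(V)$ and take $\Phi$ from \eqref{eqfolner}. Then
$$\int_\R\#\big(Z\cap(u+\Phi+H)\big)\,du\le2\,\#\Phi\,\mu(Z)<\eps\,\#\Phi\,\mu(M')=\eps\int_\R\#\big(M'\cap(u+\Phi)\big)\,du .$$
So for some $u$ the set $X=M'\cap(u+\Phi)$ satisfies $\#(Z\cap(u+\Phi+H))<\eps\,\#X$. In particular $X\neq\emptyset$, and \eqref{eqinZ} gives \eqref{eqthin}.
\end{proof}

In the other direction, a single finite configuration as in \eqref{eqthin} can be spread over a whole interval.

\begin{lemma}\label{lemcover}
Let $V$ be thin, let $Q$ be a compact interval, and let $\eps,N>0$. There are compact, possibly degenerate, intervals $I_1,\dots,I_l$ with union $Q$ and numbers $\lambda_1,\dots,\lambda_l\in\Lambda\cap[N,\infty)$ such that
$$\mu\Big(\bigcup_{j=1}^l\big(I_j+H_{\lambda_j}(V)\big)\Big)<\eps .$$
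\end{lemma}

\begin{proof}
Let $Q'$ be a compact interval containing $Q+V$. Fix $\lambda^*\in\Lambda\cap[N,\infty)$ and put $h=\#H_{\lambda^*}(V)$. Choose first $t>0$ and then $\eta>0$ so that
$$he^{-t}\mu(Q)<\eps/2,\qquad \eta t\mu(Q')<\eps/2 .$$
By thinness there are $X$ and $\lambda_x\ge N$ such that $F=\bigcup_{x\in X}(x+H_{\lambda_x}(V))$ has fewer than $\eta\,\#X$ points.

Let $\rho>0$ be smaller than all gaps of $X$. Select each of the intervals $[i\rho,(i+1)\rho)$, $i\in\Z$, independently with probability
$$p=1-e^{-t/\#X}\le t/\#X,$$
and let $Y$ be the union of the selected intervals. For a fixed $z$ the points of $z-X$ lie in different intervals. Hence $z\notin Y+X$ has probability $(1-p)^{\#X}=e^{-t}$, while $z\in Y+F$ has probability at most $p\,\#F\le\eta t$. Put $Q^*=Q\setminus(Y+X)$. Taking expectations, we find a $Y$ with
\begin{equation}\label{eqY}
h\mu(Q^*)+\mu\big(Q'\cap(Y+F)\big)<\eps .
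\end{equation}

The sets $Q^*$ and $Q\cap(Y+x)$, $x\in X$, are finite unions of intervals, and together they cover $Q$. Let the $I_j$ be the closures of these intervals. We assign $\lambda^*$ to those coming from $Q^*$, and $\lambda_x$ to those coming from $Q\cap(Y+x)$. Apart from finitely many points, $\bigcup_j(I_j+H_{\lambda_j}(V))$ is contained in
$$\big(Q^*+H_{\lambda^*}(V)\big)\cup\big(Q'\cap(Y+F)\big),$$
so \eqref{eqY} finishes the proof.
\end{proof}

\begin{proposition}\label{propconstr}
For $n\in\N$ let $Q_n$ be a compact interval and $L_n$ a compact set such that $L_n-Q_n$ is thin. Then there are a closed set $U$ and a $g\in C_0^+(\R)$ such that, both for $f=\chi_U$ and for $f=g$,
\begin{enumerate}
\item[\rm(a)] every point which lies in infinitely many $Q_n$ belongs to $D(f,\Lambda)$;
\item[\rm(b)] almost every point which lies in all but finitely many $L_n$ belongs to $C(f,\Lambda)$.
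\end{enumerate}
\end{proposition}

\begin{proof}
We go through the pairs $(n,k)$ with $1\le k\le n$ in lexicographic order. For each pair we apply Lemma \ref{lemcover} with $V=L_n-Q_n$, $Q=Q_n$ and $\eps=2^{-n}$, and set
$$U_{n,k}=\bigcup_j(I_j+\lambda_j).$$
We take $N$ so large that this compact set lies to the right of all the earlier ones, at a distance greater than $3$ from them. By construction
\begin{equation}\label{eqhit}
Q_n\subset U_{n,k}-\Lambda .
\end{equation}

Suppose that $b\in L_n$ and $b+\lambda\in U_{n,k}$ for some $\lambda\in\Lambda$. Then $b+\lambda=x+\lambda_j$ for some $j$ and $x\in I_j$. Thus $b-x=\lambda_j-\lambda\in H_{\lambda_j}(V)$, that is, $b\in I_j+H_{\lambda_j}(V)$. It follows that $\mu(L_n\cap(U_{n,k}-\Lambda))<2^{-n}$. Only finitely many translates $L_n+\lambda$ come within distance $1$ of $U_{n,k}$. Hence for a small $\delta\in(0,1)$ the open set $U'_{n,k}=U_{n,k}+(-\delta,\delta)$ still satisfies
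\begin{equation}\label{eqmiss}
\mu\big(L_n\cap(U'_{n,k}-\Lambda)\big)<2^{-n}.
\end{equation}

Choose continuous functions $\varphi_{n,k}$ with $\chi_{U_{n,k}}\le\varphi_{n,k}\le\chi_{U'_{n,k}}$, and put
$$U=\bigcup_{n=1}^\infty\bigcup_{k=1}^nU_{n,k},\qquad g=\sum_{n=1}^\infty\frac1n\sum_{k=1}^n\varphi_{n,k}.$$
Then $U$ is closed and $g\in C_0^+(\R)$. If $x\in Q_n$, then by \eqref{eqhit} the sets $U_{n,1},\dots,U_{n,n}$ together contribute at least $1$ to each of the two series at $x$. This proves (a).

Since $\sum n2^{-n}<\infty$, almost every $b$ lies in only finitely many of the sets in \eqref{eqmiss}. If such a $b$ lies in all but finitely many $L_n$, then $b+\Lambda$ meets only finitely many of the bounded sets $U'_{n,k}$. Both series then have finitely many nonzero terms at $b$, which proves (b).
\end{proof}

For Theorem \ref{thmain} we need the next proposition only with $S=\{0\}$. The general case will be used for $\{\log n\}$.

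\begin{proposition}\label{propS}
Let $S\subset\R$ contain $0$ and have finitely many points in each bounded interval. Suppose that every compact subset of $\R\setminus S$ is thin. Then the conclusions of {\rm(iv)} and {\rm(v)} in Theorem \ref{thmain} hold for every measurable $A$ with $A+S\subset A$.
\end{proposition}

\begin{proof}
We may assume that $A\ne\emptyset$.

\textbf{Step 1: the conclusion of (iv).} Put $\nu(t)=\#(S\cap[-t,t])$. By outer regularity there are open sets $O_k\supset A$, $k\in\N$, with
$$\mu\big((O_k\setminus A)\cap[m,m+1]\big)\le\frac{2^{-k-|m|}}{\nu(2|m|+1)}\qquad(m\in\Z).$$
For each $K\in\N$ we then have
\begin{equation}\label{eqOk}
\sum_{k}\sum_{\sigma\in S}\mu\big(((O_k\setminus A)+\sigma)\cap[-K,K]\big)\le\sum_k\sum_{m\in\Z}\frac{\nu(K+|m|+1)}{\nu(2|m|+1)}\,2^{-k-|m|}<\infty,
\end{equation}
since the fraction is at most $1$ for $|m|\ge K$.

Write each $O_k$ as a countable union of non-overlapping compact intervals. List the intervals of all these decompositions, with multiplicity, as $Q_1,Q_2,\dots$. Every point of $A$ lies in infinitely many $Q_n$. From $A+S\subset A$ we get
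$$(Q_n+S)\setminus A\subset(Q_n\setminus A)+S .$$
So by \eqref{eqOk} and the Borel--Cantelli lemma, almost every $b\notin A$ lies in only finitely many of the sets $Q_n+S$.

Choose a compact subset $L_n$ of $[-n,n]\setminus(Q_n+S)$ whose complement in that set has measure less than $2^{-n}$. Then almost every $b\notin A$ lies in all but finitely many $L_n$. The set $L_n-Q_n$ is compact and disjoint from $S$, so it is thin. Proposition \ref{propconstr} gives the required $U$ and $g$.

\textbf{Step 2: the conclusion of (v).} We first note that
\begin{equation}\label{eqfinite}
\text{if $V$ is finite and thin, then $H_\lambda(V)=\emptyset$ for arbitrarily large $\lambda\in\Lambda$.}
\end{equation}
Otherwise, for large $N$, every $X$ in Definition \ref{defthin} would be contained in $F-V$, where $F$ is the union in \eqref{eqthin}. This would give $\#X\le\#V\cdot\#F$, contrary to thinness.

The group $\Gamma=\langle\Lambda\rangle$ is countable, so
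$$\Omega=\big(D(\chi_U,\Lambda)\setminus A\big)+\Gamma$$
is a null set and a union of cosets of $\Gamma$. The series at $x$ depends only on the values of the function on $x+\Gamma$. We may therefore redefine $U$ separately on each coset $\Xi\subset\Omega$.

If $A\cap\Xi=\emptyset$, put $E_\Xi=\emptyset$. Otherwise let $a_1,a_2,\dots$ list the points of $A\cap\Xi$, each infinitely often, and let $B_1\subset B_2\subset\dots$ be finite sets with union $\Xi\setminus A$. As $a_k+S\subset A$, the finite set $B_k-a_k$ is disjoint from $S$, and hence thin. By \eqref{eqfinite} there is a $\lambda_k\in\Lambda$ with
$$y_k:=a_k+\lambda_k\ge k\qquad\text{and}\qquad H_{\lambda_k}(B_k-a_k)=\emptyset .$$
The second condition says that $y_k\notin B_k+\Lambda$. Put $E_\Xi=\{y_k:k\in\N\}$. For $x\in\Xi$ the set $(x+\Lambda)\cap E_\Xi$ is infinite if $x\in A$ and finite if $x\notin A$.

Using the axiom of choice, do this on all cosets $\Xi\subset\Omega$ and let
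$$E=(U\setminus\Omega)\cup\bigcup_{\Xi\subset\Omega}E_\Xi .$$
This set is measurable, because it agrees with $U$ outside the null set $\Omega$. Outside $\Omega$ the sets $D(\chi_E,\Lambda)$, $D(\chi_U,\Lambda)$ and $A$ coincide. Inside $\Omega$ we have just arranged that $D(\chi_E,\Lambda)$ and $A$ coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Each of (iv) and (v) implies (ii), and (ii) implies (i). By Proposition \ref{propS} with $S=\{0\}$, (iii) implies (iv) and (v).

Assume (i), and let $V\subset\R\setminus\{0\}$ be compact. Take $r>0$ with $V\cap(-2r,2r)=\emptyset$, and take $f$ with $D(f,\Lambda)=(-r,r)$ a.e. The set $L=V+(-r,r)$ is disjoint from $(-r,r)$. Lemma \ref{lemnec} with $M=(-r,r)\cap D(f,\Lambda)$ shows that $V$ is thin. Thus (i) implies (iii).
\end{proof}

\section{Explicit universal sets and the series $\sum f(nx)$}\label{secex}

\begin{theorem}\label{thex}
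If the elements of $\Lambda$ are linearly independent over $\Q$, then $\Lambda$ is universal. The following decreasing gap asymptotically dense sets are universal:
\begin{enumerate}
\item[\rm(a)] $\{n^\theta:n\in\N\}$, for every rational $\theta\in(0,1)$ and for all but countably many irrational $\theta\in(0,1)$;
\item[\rm(b)] $\{\log(n+\alpha):n\in\N\}$, for every transcendental $\alpha>0$.
\end{enumerate}
\end{theorem}

For $\alpha=0$ there is an obstruction to universality, and it turns out to be the only one.

\begin{theorem}\label{thHW}
A set $A\subset(0,\infty)$ is of the form
$$A=\Big\{x>0:\sum_{n=1}^\infty f(nx)=\infty\Big\}$$
with a measurable $f:(0,\infty)\to[0,\infty)$ if and only if $A$ is measurable and $A/m\subset A$ for every $m\in\N$. In that case $f$ can be taken to be a characteristic function.

If we only ask that the series diverge at every point of $A$ and converge at almost every other point, then $f$ can be taken to be the characteristic function of a closed set, or a continuous function tending to $0$ at infinity.
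\end{theorem}

\begin{remark}
Let $A_0\subset[1,2)$ be any measurable set. Applying the theorem to $\bigcup_mA_0/m$, we obtain a series $\sum f(nx)$ which diverges at a point $x\ge1$ exactly when $x\in A_0$.
\end{remark}

Both theorems rest on the following test for thinness.

\begin{lemma}\label{lemcoset}
Let $V$ be bounded. Suppose that for every $m\in\N$ there are $\lambda_1,\dots,\lambda_m\in\Lambda\cap[m,\infty)$ which lie in pairwise different cosets of $\langle W\rangle$, where
$$W=\Lambda\cap\bigcup_{i=1}^m(\lambda_i-V).$$
Then $V$ is thin.
\end{lemma}

\begin{proof}
By \eqref{eqfolner} there is a nonempty finite $\Phi\subset\langle W\rangle$ with $\#(\Phi-W)\le2\,\#\Phi$. The sets $\Phi-\lambda_i$ are pairwise disjoint, so their union $X$ has $m\,\#\Phi$ points. For $x\in\Phi-\lambda_i$ put $\lambda_x=\lambda_i$. Then $x+H_{\lambda_x}(V)\subset\Phi-W$. Hence \eqref{eqthin} holds once $m>\max(N,2/\eps)$.
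\end{proof}

We also need a simple fact about primes. Let $\psi(t)=\log t$, or $\psi(t)=t^\theta$ with $0<\theta<1$. For all $\delta>0$ and $m\in\N$,
\begin{equation}\label{eqprimes}
\begin{gathered}
\text{there are arbitrarily large distinct primes $p_1,\dots,p_m$}\\
\text{with $|\psi(p_i)-\psi(p_j)|<\delta$ for all $i,j$.}
\end{gathered}
\end{equation}
If not, all but finitely many of the intervals $[k\delta,(k+1)\delta)$ would contain fewer than $m$ of the numbers $\psi(p)$. Since $\sum_{k\ge1}1/\psi^{-1}(k\delta)<\infty$, the sum of the reciprocals of the primes would then converge.

\begin{proof}[Proof of Theorem \ref{thex}]
We verify condition (iii) of Theorem \ref{thmain} by means of Lemma \ref{lemcoset}. Let $V\subset[-K,K]\setminus(-\delta,\delta)$, where $K>\delta>0$.

Suppose that $\Lambda$ is linearly independent. Choose $\lambda_1,\dots,\lambda_m\ge m$ in $\Lambda$ with mutual distances greater than $K$. None of them belongs to $W$, so by independence they lie in different cosets of $\langle W\rangle$.

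This proves (b), since the numbers $n+\alpha$ are multiplicatively independent when $\alpha$ is transcendental. It also proves (a) for all but countably many $\theta$. Indeed, there are countably many nontrivial finite sums $\sum c_nn^\theta$ with rational coefficients, and each is a nonzero analytic function of $\theta$.

Now let $\theta=a/b\in(0,1)$ be in lowest terms. By a theorem of Besicovitch \cite{Be}, the numbers $k^{1/b}$, where $k\in\N$ is not divisible by the $b$th power of any prime, are linearly independent over $\Q$. Each $n^\theta$ is an integer multiple of exactly one of these roots. If $p$ is prime, then $p^\theta$ is itself one of the roots, and $n^\theta$ is a multiple of it only if $n=pl^b$ with $l\in\N$.

Take $p_1,\dots,p_m$ from \eqref{eqprimes} so large that the numbers $\lambda_i=p_i^\theta$ exceed $\max(m,2K)$. For all $i,j$ we have $|\lambda_i-\lambda_j|<\delta$, and for $l\ge2$
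$$(p_jl^b)^\theta-\lambda_i\ge2\lambda_j-\lambda_i>\lambda_j-\delta>K .$$
So no number $(p_jl^b)^\theta$ belongs to $W$. Thus $\langle W\rangle$ is contained in the span of the roots other than $\lambda_1,\dots,\lambda_m$, and the $\lambda_i$ lie in different cosets of it.

In (a) and (b) the gaps decrease to zero by concavity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thHW}]
The condition is necessary, because the series at $x/m$ contains all terms of the series at $x$.

For the converse let $\Lambda=\{\log n:n\in\N\}$ and $S=-\Lambda$. The set $\log A$ is measurable and satisfies $\log A+S\subset\log A$. By Proposition \ref{propS} and the substitution $x=e^t$, it suffices to show that every nonempty compact $V\subset\R\setminus S$ is thin.

Put $\delta=\dist(V,S)>0$. Take primes $p_1,\dots,p_m\ge e^m$ from \eqref{eqprimes} with $\psi=\log$, and let $\lambda_i=\log p_i$. If $n=kp_j$ with $k\in\N$, then for every $i$ the number
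$$\lambda_i-\log n=-\log k+(\lambda_i-\lambda_j)$$
is at distance less than $\delta$ from $S$, so it is not in $V$. Hence $W$ consists of logarithms of integers coprime to $p_1\cdots p_m$. By unique factorization $\log(p_i/p_j)\notin\langle W\rangle$ for $i\ne j$, and Lemma \ref{lemcoset} applies.
\end{proof}

\section{Open sets of convergence for a fixed $\Lambda$}\label{secopen}

Thinness also decides Question \ref{qopen} when $\Lambda$ is given in advance.

\begin{theorem}\label{thopen}
Let $G_1,G_2\subset\R$ be nonempty open sets. There is an $f$ with $G_1\subset C(f,\Lambda)$ a.e.\ and $G_2\subset D(f,\Lambda)$ a.e.\ if and only if $L-x$ is thin for every compact $L\subset G_1$ and every $x\in G_2$.

In that case we can have $G_2\subset D(f,\Lambda)$ without exception, with $f$ either the characteristic function of a closed set or a member of $C_0^+(\R)$.
\end{theorem}

\begin{proof}
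Suppose that $f$ exists, and let $L$ and $x$ be given. Choose $r>0$ with $L+[-r,r]\subset G_1$. The set $M=[x-r,x+r]\cap D(f,\Lambda)$ has positive measure, and $M+(L-x)\subset L+[-r,r]$. By Lemma \ref{lemnec}, $L-x$ is thin.

Conversely, let $(L^k)$ and $(M^k)$ be increasing sequences of nonempty compact sets with unions $G_1$ and $G_2$. Choose $r_k>0$ with $L^k+[-r_k,r_k]\subset G_1$. Cover $M^k$ by finitely many intervals $Q=[x-r_k,x+r_k]$ with $x\in M^k$. For each of them
$$L^k-Q=(L^k+[-r_k,r_k])-x$$
is thin. List all the pairs $(Q,L^k)$ in order of increasing $k$ and apply Proposition \ref{propconstr}.
\end{proof}

\begin{corollary}\label{corint}
The set $\Lambda$ has a witness $f$ for which $C(f,\Lambda)$ contains almost all of some non-degenerate interval if and only if some non-degenerate compact interval is thin.
\end{corollary}

\begin{proof}
If $[a,b]$ is thin, apply Theorem \ref{thopen} with $G_1=(a+r,b-r)$ and $G_2=(-r,r)$, where $0<r<(b-a)/2$. Conversely, let $f$ be a witness with $[c,c+2r]\subset C(f,\Lambda)$ a.e. Choose $u$ so that $M=[u,u+r]\cap D(f,\Lambda)$ has positive measure. Lemma \ref{lemnec} shows that $[c-u,c-u+r]$ is thin.
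\end{proof}

\section{Type 1 is not a Borel property}\label{sectype}

In view of Corollary \ref{corint} one could hope to characterize type 2 sets by a similar counting condition. This is impossible, even for subsets of
$$\Delta=\bigcup_{n=0}^\infty\big(2^{-n}\Z\cap[n,n+1)\big).$$
Let $\mathcal D$ be the space of infinite subsets of $\Delta$. It is a Polish space in the topology inherited from $\{0,1\}^\Delta$.

\begin{theorem}\label{thcomplex}
The sets of type 1 form a complete coanalytic subset of $\mathcal D$; in particular, this subset is not Borel. The universal sets form a $G_\delta$ subset of $\mathcal D$.
\end{theorem}

\begin{remark}
The increasing enumeration $(\lambda_n)$ depends continuously on $\Lambda\in\mathcal D$. So type 1 cannot be characterized by any condition built from Borel conditions on the $\lambda_n$ with quantifiers over countable sets. The model for this result is the theorem of Kaufman and Solovay that the closed sets of uniqueness form a complete coanalytic family; see \cite{KL}. The box topology used in \cite{BKM}, in which type 2 is an open property, is much finer than ours.
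\end{remark}

\begin{proof}
\textbf{Upper bounds.} Fix $V$, $\eps$ and $N$. Once $X$ and the $\lambda_x$ are chosen, \eqref{eqthin} depends on only finitely many points of $\Delta$. Hence ``$V$ is thin'' is a $G_\delta$ condition on $\Lambda$. By Theorem \ref{thmain}, $\Lambda$ is universal exactly when all the sets $[-k,k]\setminus(-1/k,1/k)$, $k\in\N$, are thin. This is again a $G_\delta$ condition.

By \cite[Theorem 3.1]{BHMV1}, every type 2 set has a witness $\chi_O$ with $O$ open. Code open sets by families of rational intervals. The relation $x\in D(\chi_O,\Lambda)$ is Borel in $x$, $\Lambda$ and the code. So $\mu(D(\chi_O,\Lambda)\cap[-K,K])$ is a Borel function of $\Lambda$ and the code \cite[17.25]{Ke}. The type 2 sets therefore form the projection of a Borel set, and the type 1 sets form a coanalytic set.

\textbf{The reduction.} A tree is a set of finite sequences of natural numbers which is closed under taking initial segments. The trees with no infinite branch form a complete coanalytic set \cite[27.1 and 32.B]{Ke}. We construct a continuous map $T\mapsto\Lambda_T\in\mathcal D$ such that $\Lambda_T$ is of type 1 exactly when $T$ has no infinite branch.

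Let $\Sigma$ be the set of nonempty finite sequences. For $s\in\Sigma$ let $|s|$ be its length and $s|r$ its initial segment of length $r$. Fix an injection $j:\Sigma\to\N$, and then an injection $n:\Sigma\to10\N$ with
\begin{equation}\label{eqns}
n(s)\ge j(s|r)+r+4\qquad(1\le r\le|s|).
\end{equation}
Writing $\{t\}$ for the fractional part of $t$, put
$$P_s=\big\{t\in\R:\{2^{j(s)}t\}<2^{-|s|-4}\big\}.$$
For a tree $T$ and an integer $n\ge0$ define the $1$-periodic set
$$\Delta_n=\begin{cases}2^{-n}\Z\cap\bigcup_{r=1}^{|s|}P_{s|r}&\text{if $n=n(s)$ for some $s\in T\cap\Sigma$,}\\[2pt] 2^{-n}\Z&\text{otherwise.}\end{cases}$$
Let $\Lambda=\Lambda_T=\bigcup_n(\Delta_n\cap[n,n+1))$. This set depends continuously on $T$.

\textbf{Case 1: $T$ has an infinite branch.} Let $s_1,s_2,\dots$ be the nodes of the branch, with $|s_i|=i$. Put $j_i=j(s_i)$, $n_i=n(s_i)$ and
$$E_i=[n_i+1,\,n_i+1+2^{-n_i}),\qquad E=\bigcup_iE_i .$$
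For $x\in[-1,0]$ the interval $E_i-x$ lies in $[n_i+1,n_i+3)$, where $\Lambda$ contains all multiples of $2^{-n_i}$. So $x+\Lambda$ meets every $E_i$, and $[-1,0]\subset D(\chi_E,\Lambda)$.

Let $\|t\|=\dist(t,\Z)$ and
$$B=\big\{b\in[\tfrac14,\tfrac34]:\|2^{j_r}b\|>2^{-r-3}\text{ for all }r\in\N\big\}.$$
Then $\mu(B)\ge\frac12-\sum_r2^{-r-2}=\frac14$. Suppose that $b\in B$, $\lambda\in\Lambda$ and $b+\lambda\in E_i$. Then $\lambda\in[n_i,n_i+1)$, so $\lambda\in P_{s_r}$ for some $r\le i$. By \eqref{eqns},
$$\|2^{j_r}b\|\le\|2^{j_r}(b+\lambda)\|+\|2^{j_r}\lambda\|<2^{j_r-n_i}+2^{-r-4}\le2^{-r-3},$$
a contradiction. Thus $B\subset C(\chi_E,\Lambda)$, and $\Lambda$ is of type 2.

\textbf{Case 2: $T$ has no infinite branch.} Suppose that $\mu(C(f,\Lambda))>0$. We must show that $D(f,\Lambda)$ is null. By Lemma \ref{lemchar} we may assume that $f=\chi_E$. Then there are a number $\tau$ and a compact set $B$, of positive measure and of diameter less than $1$, such that $(B+\Lambda)\cap E\cap[\tau,\infty)=\emptyset$. It is enough to prove that for almost every $x$
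\begin{equation}\label{eqeventually}
x+\lambda\in B+\Lambda\quad\text{for all but finitely many }\lambda\in\Lambda .
\end{equation}

We use dyadic Riemann sums, as in Jessen's theorem \cite{J} and in \cite[Section 4]{BHMV1}. Choose compact sets $B_1,B_2\subset B$ of positive measure with $\max B_1<\min B_2$, and put
$$Z_j=\R\setminus\big((B_1+2^{-j}\Z)\cap(B_2+2^{-j}\Z)\big).$$
These sets are $1$-periodic and decreasing. By the Lebesgue density theorem, $\mu(Z_j\cap[0,1))\to0$. Let
$$R_j(x)=\sup_{k\ge0}\ 2^{-k}\,\#\big\{0\le l<2^k:x+l2^{-k}\in Z_j\big\}.$$
On $[0,1)$ the $k$th average is the conditional expectation of $\chi_{Z_j}$ with respect to the $\sigma$-algebra of $2^{-k}$-periodic sets. These $\sigma$-algebras are nested, so Doob's maximal inequality gives
$$\mu\{x\in[0,1):R_j(x)>\alpha\}\le\mu(Z_j\cap[0,1))/\alpha\qquad(\alpha>0).$$
As $R_j$ is $1$-periodic and decreases with $j$, it follows that
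\begin{equation}\label{eqRj}
R_j(x)\to0\quad\text{for almost every }x .
\end{equation}

Fix $x$ with $R_j(x)\to0$, and suppose that \eqref{eqeventually} fails. Consider a large $\lambda\in\Lambda$ for which $y=x+\lambda$ is not in $B+\Lambda$. The convex hull of $y-B$ contains at most one integer. Hence $y-B_i\subset[n,n+1)$ for some $i\in\{1,2\}$ and some integer $n\ge0$. We call every $n$ obtained in this way \emph{bad}. There is a $c\in\N$, depending only on $x$ and $B$, with $|\lambda-n|\le c$. So there are infinitely many bad $n$. Moreover, $\lambda\in2^{-n-c}\Z$ and $(y-B_i)\cap\Delta_n=\emptyset$.

Suppose that $n$ is bad and that $\Delta_n$ has a $2^{-j}$-periodic subset $\Delta'$ with at least $\alpha2^n$ points in $[0,1)$. The set $y-\Delta'$ is $2^{-j}$-periodic and disjoint from $B_i$, so it is contained in $Z_j$. It is also contained in $x+2^{-n-c}\Z$. Taking $k=n+c$ in the definition of $R_j$, we obtain
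\begin{equation}\label{eqlower}
R_j(x)\ge\alpha2^{-c}.
\end{equation}

If $\Delta_n=2^{-n}\Z$ for infinitely many bad $n$, then \eqref{eqlower} holds with $j=n$ and $\alpha=1$ for all of them. This contradicts $R_j(x)\to0$.

Otherwise $n(s)$ is bad for infinitely many $s\in T\cap\Sigma$. The initial segments of these sequences form an infinite tree with no infinite branch. By K\"onig's lemma this tree has infinitely many nodes $u$ of one and the same length $r\ge1$. For each such $u$ choose an $s\in T$ with $s|r=u$ for which $n=n(s)$ is bad. The set $\Delta'=2^{-n}\Z\cap P_u$ is contained in $\Delta_n$. By \eqref{eqns} it is $2^{-j(u)}$-periodic and has $2^{n-r-4}$ points in $[0,1)$. So \eqref{eqlower} holds with $j=j(u)$ and $\alpha=2^{-r-4}$. Since $j$ is injective, this again contradicts $R_j(x)\to0$.

By \eqref{eqRj} we conclude that \eqref{eqeventually} holds for almost every $x$, and $\Lambda$ is of type 1.
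\end{proof}

\begin{corollary}
There is a set $\Lambda$ of type 2 such that, for every witness $f$, the set $D(f,\Lambda)$ has positive measure in every non-degenerate interval.
\end{corollary}

\begin{proof}
The sets in $\mathcal D$ for which some non-degenerate compact interval with rational endpoints is thin form a Borel family. By Corollary \ref{corint} they are all of type 2. By Theorem \ref{thcomplex} some type 2 set is not among them, and Corollary \ref{corint} shows that it has the stated property.
\end{proof}

The sets $\Lambda_T$ are in general not of decreasing gap. We do not know whether type 1 is a Borel property within the class of decreasing gap sets.

\end{document}
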